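\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\p}{\partial}
\newcommand{\ii}{{\rm i}}
\newcommand{\bt}{{\bf t}}

\title{A short proof of the multi-variable reduction theorem\\
for the dispersionless DKP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akhmedova, Takebe and Zabrodin showed that solutions of the elliptic
Gibbons-Tsarev system give multi-variable reductions of the dispersionless
DKP hierarchy, that the reduced equations are solvable by the generalized
hodograph method, and that their metric is of Egorov type. We obtain all
these results from one variational formula and its first derivative.
The formula is proved by a single application of Liouville's theorem.
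Neither the heat equation nor addition formulae for theta functions are needed.
\end{abstract}

\section{Introduction}

The DKP hierarchy of Jimbo and Miwa \cite{JM}, also called the coupled KP
hierarchy \cite{HO} or the Pfaff lattice \cite{AHM}, has a dispersionless
limit (dDKP) found by Takasaki \cite{Tak07,Tak09}. This limit contains an
elliptic curve whose modulus $\tau$ depends on the times. By uniformizing the
curve, Akhmedova and Zabrodin \cite{AZ} wrote the hierarchy as one equation
involving a series $u(z)$ and the function $S=\log(\theta_1/\theta_4)$; see
\cite{SZ} for a recent account. They also showed that the elliptic L\"owner
equation yields one-variable reductions of dDKP, as the chordal equation does
for the dispersionless KP hierarchy \cite{GT1,GT2}.

The $N$-variable case was treated by Akhmedova, Takebe and Zabrodin in
\cite{ATZ} and reviewed in \cite{ATZ2}. The reduction is defined by the equations
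\begin{equation}\label{intro}
4\pi\ii\,\frac{\p u}{\p\lambda_j}
=\bigl(\zeta(\xi_j)-\zeta(u+\xi_j)\bigr)\frac{\p\tau}{\p\lambda_j},
\qquad
\frac{\p\lambda_j}{\p t_n}=\phi_{j,n}\,\frac{\p\lambda_j}{\p t_0},
\end{equation}
where $\zeta$ is the logarithmic derivative of $\theta_1\theta_4$, and $\tau$,
$\xi_j$, $\phi_{j,n}$ are functions of $\lambda_1,\dots,\lambda_N$.
Their theorem has the following parts.
\begin{itemize}
\item[(a)] Solutions of (\ref{intro}) solve the dDKP hierarchy
(Proposition~\ref{Pred} below).
\item[(b)] The compatibility condition for the L\"owner equations is the
elliptic Gibbons-Tsarev system (Proposition~\ref{PGT}).
\item[(c)] Under this condition the equations for $\lambda_j(\bt)$ are
compatible, semi-Hamiltonian and solvable by the generalized hodograph method
(Proposition~\ref{Phod}).
\item[(d)] Their metric is of Egorov type, with potential $\p_{t_0}^2F$, where
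$F$ is the free energy, and $S(u(z))$ generates conserved densities
(Propositions~\ref{Peg} and~\ref{Pcons}).
\end{itemize}
In \cite{ATZ}, part (a) rests on two theta function identities from \cite{AZ},
and part (b) on an explicit computation of the mixed derivatives.
Parts (c) and (d) involve four further calculations with elliptic functions,
which occupy Appendices B--E there.

In this paper we prove (a)--(d) without these calculations. We start from
the formula (\ref{K}) for the variation of $S(x-y)$ when both points move along
a L\"owner flow. It is not new: it appears in \cite[section 3]{ATZ} and, for
$N=1$, in essence in \cite{AZ}. We give it a direct proof of a few lines.
The main observation is that the first Gibbons-Tsarev equation makes $-\xi_i$
a point moving along the $j$-th flow, for $j\ne i$. One can therefore
differentiate the formula in $y$ and put $y=-\xi_i$. The resulting relation
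gives (c) and (d), and also the compatibility of the L\"owner equations.

The use of a variational formula as the source of integrability is a
known idea. Hadamard's formula has this role in the Dirichlet problem
\cite{MWZ,KMZ} (for its version for L\"owner chains see \cite{IK}), and
Rauch's formulae have it for Egorov metrics on Hurwitz spaces \cite{KK}.
The $y$-derivative of (\ref{K}) has the form of the relation that defines an
enhanced GT structure in Odesskii's general theory \cite{Od}. Reductions in
genus zero were studied through Hirota equations in \cite{TT}. The hodograph
argument is Tsarev's \cite{Ts}, as adapted to infinitely many times in
\cite{Take,ATZ}. We do not assume any result of these papers.

Section 2 fixes the notation. The variational formula and part (a) are
proved in section 3. Section 4 contains the differentiation and part (b).
Parts (c) and (d) are deduced in sections 5--7. The appendix lists the
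elementary properties of theta functions that we use.

\section{The dispersionless DKP hierarchy}

Let $\theta_a(x)=\theta_a(x,\tau)$, ${\rm Im}\,\tau>0$, be Jacobi's theta
functions, and put
\[
S(x)=\log\frac{\theta_1(x)}{\theta_4(x)},\qquad
\zeta(x)=\p_x\log\bigl(\theta_1(x)\theta_4(x)\bigr),\qquad
\wp(x)=-\zeta'(x).
\]
A prime means $\p_x$ and a dot means $\p_\tau$. The functions $S'$ and $\zeta$
are odd, with simple poles on the lattice
$\Lambda=\mathbb Z+\frac{\tau}{2}\mathbb Z$. Our $\zeta(x)$ and $\wp(x)$ are
the functions $\zeta_1(x,\frac\tau2)$ and $\wp_1(x,\frac\tau2)$ of \cite{ATZ}.

For the times $\bt=(t_0,t_1,\dots)$ set
\[
\nabla(z)=\sum_{n\ge0}e_n(z)\,\p_{t_n},\qquad
e_0(z)=1,\quad e_n(z)=\frac{z^{-n}}{n}\quad(n\ge1).
\]
The dDKP hierarchy in the elliptic parametrization is the equation
\begin{equation}\label{dkp}
(z_1^{-1}-z_2^{-1})\,e^{\nabla(z_1)\nabla(z_2)F}=e^{S(u(z_1)-u(z_2))}
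\end{equation}
for functions $F(\bt)$, $\tau(\bt)$ and a formal or convergent series
$u(z)=c_1z^{-1}+c_2z^{-2}+\dots$ with $c_1\ne0$ and coefficients depending on
$\bt$. Taking logarithms and differentiating gives
\begin{equation}\label{dkp1}
\nabla(z_1)S(u(z_2))=\p_{t_0}S(u(z_1)-u(z_2)).
\end{equation}
In \cite{ATZ} a solution means a pair $u,\tau$ satisfying (\ref{dkp1}).
We shall construct $F$ as well.

All statements are local. To avoid questions of convergence we let only
finitely many times be non-zero, with no bound on their number. In \cite{ATZ},
$\tau$ is purely imaginary and the $\xi_j$, $c_n$ are real. The proofs below
hold with or without this restriction.

\section{From the L\"owner equations to the hierarchy}

We need one identity for elliptic functions.

\begin{lemma}\label{Lid}
As meromorphic functions of $x$ and $y$,
\begin{equation}\label{id}
4\pi\ii\,\dot S(x-y)+\bigl(\zeta(y)-\zeta(x)\bigr)S'(x-y)=S'(x)S'(y).
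\end{equation}
\end{lemma}

\begin{proof}
Fix $y\notin\Lambda$ and let $\Delta(x)$ be the left side minus the right side.
It has period $1$, and by the shift rules (\ref{shift})
\[
\Delta(x+\tfrac\tau2)+\Delta(x)=2\pi\ii S'(x-y)-2\pi\ii S'(x-y)=0.
\]
Modulo $\Lambda$, the only possible poles are $x=y$ and $x=0$. At $x=y$ the term
$\dot S(x-y)$ is regular, and $\zeta(y)-\zeta(x)$ cancels the pole of $S'(x-y)$.
At $x=0$ the pole is at most simple, with residue $-S'(-y)-S'(y)=0$.
So $\Delta$ is entire and doubly periodic, hence constant. Since it changes sign
under a shift, it is zero.
\end{proof}

Let $\tau,\xi_1,\dots,\xi_N$ be smooth functions of real variables
$\lambda=(\lambda_1,\dots,\lambda_N)$, and write $\p_j=\p/\p\lambda_j$.
We assume that $\xi_j\notin\Lambda$, that $S'(\xi_j)\ne0$, and that
$\xi_i-\xi_j\notin\Lambda$ for $i\neq j$. These conditions are needed for the
formulae of the theorem to make sense. Put
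\[
a_j=\frac{\p_j\tau}{4\pi\ii},\qquad
v_j(x)=a_j\bigl(\zeta(\xi_j)-\zeta(x+\xi_j)\bigr),\qquad
L_j=\p_j+v_j(x)\p_x .
\]
Here $\p_j$ is taken at fixed $x$ and acts on $\tau$ and all the $\xi_i$.
The elliptic L\"owner equations are
\begin{equation}\label{low}
\p_ju=v_j(u),\qquad j=1,\dots,N.
\end{equation}
Thus $L_j$ is the total $\lambda_j$-derivative along a solution $x=u(z)$.
Note that $v_j(0)=0$.

Replace $x,y$ in (\ref{id}) by $x+\xi_j$, $y+\xi_j$ and multiply by $a_j$.
This gives the variational formula
\begin{equation}\label{K}
\bigl(\p_j+v_j(x)\p_x+v_j(y)\p_y\bigr)S(x-y)=a_jS'(x+\xi_j)S'(y+\xi_j).
\end{equation}
At $y=0$ it reads
\begin{equation}\label{K0}
L_jS(x)=g_jQ_j(x),\qquad\mbox{where}\quad
g_j=a_jS'(\xi_j)^2,\quad Q_j(x)=\frac{S'(x+\xi_j)}{S'(\xi_j)}.
\end{equation}

Given a solution $u(z)=c_1z^{-1}+\dots$ of (\ref{low}) with $c_1\neq0$, define
$\phi_{j,n}(\lambda)$ and $f_{mn}(\lambda)$ by
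\begin{equation}\label{exp}
Q_j(u(z))=\sum_{n\ge0}\phi_{j,n}e_n(z),\qquad
\log\frac{e^{S(u(z_1)-u(z_2))}}{z_1^{-1}-z_2^{-1}}
=\sum_{m,n\ge0}f_{mn}\,e_m(z_1)e_n(z_2).
\end{equation}
The fraction is a symmetric power series in $z_1^{-1},z_2^{-1}$ with constant term
$R=c_1\theta_1'(0)/\theta_4(0)\neq 0$. Hence $f_{mn}=f_{nm}$ and $f_{00}=\log R$.
Also $\phi_{j,0}=1$. The reduced equations are
\begin{equation}\label{hyd}
\p_{t_n}\lambda_j=\phi_{j,n}(\lambda)\,\p_{t_0}\lambda_j .
\end{equation}

\begin{proposition}\label{Pred}
Let $u$ satisfy (\ref{low}) and let $\lambda(\bt)$ satisfy (\ref{hyd}). Then
$u(z,\lambda(\bt))$ and $\tau(\lambda(\bt))$ satisfy (\ref{dkp1}). Moreover,
they satisfy (\ref{dkp}) with a function $F$ such that
$\p_{t_m}\p_{t_n}F=f_{mn}(\lambda(\bt))$.
\end{proposition}

\begin{proof}
Substituting $x=u(z_1)$, $y=u(z_2)$ in (\ref{K}) and expanding, we get
\begin{equation}\label{df}
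\p_jf_{mn}=g_j\phi_{j,m}\phi_{j,n}.
\end{equation}
Therefore
\begin{equation}\label{sym}
\p_{t_k}f_{mn}=\sum_{j=1}^N g_j\phi_{j,k}\phi_{j,m}\phi_{j,n}\,\p_{t_0}\lambda_j
\end{equation}
is symmetric in $k,m,n$. In particular $\p_{t_m}f_{0n}=\p_{t_0}f_{mn}$, which is
(\ref{dkp1}). By the Poincar\'e lemma, applied twice, the symmetry also makes
$(f_{mn})$ the Hessian of a function $F$. We normalize $F$ and its first
derivatives to vanish at a base point, so that it does not depend on how many
times are switched on. The second expansion in (\ref{exp}) is then (\ref{dkp}).
\end{proof}

\section{The Gibbons-Tsarev system}

The elliptic Gibbons-Tsarev system (see also \cite{OS}) consists of the equations
\begin{align}
\p_j\xi_i&=a_j\bigl(\zeta(\xi_j-\xi_i)-\zeta(\xi_j)\bigr)=-v_j(-\xi_i),\label{GT1}\\
\p_ja_i&=2a_ia_j\,\wp(\xi_i-\xi_j)=2a_iv_j'(-\xi_i)\label{GT2}
\end{align}
for all $i\ne j$. In terms of $\tau$, the second one is
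$2\pi\ii\,\p_i\p_j\tau=\wp(\xi_i-\xi_j)\,\p_i\tau\,\p_j\tau$. Define
\begin{equation}\label{Gam}
\Gamma_{ij}=-a_j\,\frac{S'(\xi_j)}{S'(\xi_i)}\,S''(\xi_i-\xi_j),\qquad i\ne j.
\end{equation}
Since $S''$ is even,
\begin{equation}\label{Gsym}
\Gamma_{ij}g_i=-a_ia_jS'(\xi_i)S'(\xi_j)S''(\xi_i-\xi_j)=\Gamma_{ji}g_j .
\end{equation}
The next lemma is the central step. It does not assume that (\ref{low}) has a
solution.

\begin{lemma}\label{Lmain}
If (\ref{GT1}) and (\ref{GT2}) hold, then for $i\ne j$
\begin{equation}\label{main}
L_jQ_i=\Gamma_{ij}(Q_j-Q_i),\qquad \p_jg_i=2\Gamma_{ij}g_i .
\end{equation}
\end{lemma}

\begin{proof}
Differentiate (\ref{K}) in $y$:
\[
\bigl(\p_j+v_j(x)\p_x+v_j(y)\p_y\bigr)S'(x-y)
=-v_j'(y)S'(x-y)-a_jS'(x+\xi_j)S''(y+\xi_j).
\]
Put $y=-\xi_i$. By (\ref{GT1}) the left side becomes $L_jS'(x+\xi_i)$. With the
abbreviations $h=S'(\xi_i)$ and $b=v_j'(-\xi_i)$, the result is
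\[
L_j(hQ_i)=h\,(\Gamma_{ij}Q_j-b\,Q_i).
\]
At $x=0$ we have $Q_i=Q_j=1$ and $v_j=0$, so $\p_jh=h(\Gamma_{ij}-b)$.
Subtracting $Q_i\,\p_jh$ from both sides and dividing by $h$ gives the first
formula. By (\ref{GT2}), $\p_ja_i=2ba_i$, and hence
$\p_jg_i=\p_j(a_ih^2)=\bigl(2b+2(\Gamma_{ij}-b)\bigr)g_i=2\Gamma_{ij}g_i$.
\end{proof}

Compatibility of (\ref{low}) means the vanishing of the commutators
$[L_j,L_i]=(L_jv_i-L_iv_j)\,\p_x$. When they vanish, the Frobenius theorem
gives a solution $u(z)$ for any initial series, because the $v_j$ are
holomorphic near $x=0$ and vanish there.

\begin{proposition}\label{PGT}
Equations (\ref{GT1}), (\ref{GT2}) imply that the L\"owner system (\ref{low}) is
compatible. The converse holds wherever all $\p_i\tau\ne0$.
\end{proposition}

\begin{proof}
For $i\neq j$, equations (\ref{K0}) and (\ref{main}) give
\begin{equation}\label{LL}
L_jL_iS=L_j(g_iQ_i)=\Gamma_{ij}g_i\,(Q_i+Q_j).
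\end{equation}
By (\ref{Gsym}) this is symmetric in $i,j$. Thus $(L_jv_i-L_iv_j)S'=0$, and so
$[L_j,L_i]=0$.

For the converse put $\varepsilon=x+\xi_i$. Near $\varepsilon=0$ the functions
$v_j$ and $v_i+a_i/\varepsilon$ are regular, whence
\[
L_jv_i-L_iv_j=\frac{a_i\bigl(\p_j\xi_i+v_j(-\xi_i)\bigr)}{\varepsilon^2}
+\frac{2a_iv_j'(-\xi_i)-\p_ja_i}{\varepsilon}+O(1).
\]
If $a_i\neq0$, the vanishing of the polar part is (\ref{GT1}), (\ref{GT2}).
\end{proof}

From now on we assume (\ref{GT1}), (\ref{GT2}) and fix a solution $u(z)$ of
(\ref{low}).

\section{The generalized hodograph method}

Consider the linear system
\begin{equation}\label{Rsys}
\p_jR_i=\Gamma_{ij}(R_j-R_i),\qquad i\ne j,
\end{equation}
for functions $R_1(\lambda),\dots,R_N(\lambda)$.

\begin{proposition}\label{Phod}
\begin{itemize}
\item[(i)] For every $n$ the functions $R_i=\phi_{i,n}$ solve (\ref{Rsys}).
Thus the ratio $\p_j\phi_{i,n}/(\phi_{j,n}-\phi_{i,n})$, where defined, equals
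(\ref{Gam}) for all $n$. The flows (\ref{hyd}) commute.
\item[(ii)] The system (\ref{Rsys}) is compatible. Namely, for distinct $i,j,k$
\begin{equation}\label{darb}
\p_k\Gamma_{ij}=\Gamma_{ij}\Gamma_{jk}+\Gamma_{ik}\Gamma_{kj}-\Gamma_{ij}\Gamma_{ik}.
\end{equation}
In particular, the semi-Hamiltonian condition
$\p_k\Gamma_{ij}=\p_j\Gamma_{ik}$ holds.
\item[(iii)] If the $R_i$ solve (\ref{Rsys}), then any smooth solution
$\lambda(\bt)$ of the hodograph relations
\begin{equation}\label{hod}
t_0+\sum_{n\ge1}\phi_{i,n}(\lambda)\,t_n=R_i(\lambda),\qquad i=1,\dots,N,
\end{equation}
satisfies (\ref{hyd}).
\end{itemize}
\end{proposition}

\begin{proof}
(i) Put $x=u(z)$ in the first formula (\ref{main}) and expand in $z$. This gives
(\ref{Rsys}) for $\phi_{i,n}$. By virtue of (\ref{hyd}), the difference
$\p_{t_m}(\phi_{i,n}\p_{t_0}\lambda_i)-\p_{t_n}(\phi_{i,m}\p_{t_0}\lambda_i)$
equals
\[
\sum_{j\ne i}\Bigl((\phi_{j,m}-\phi_{i,m})\,\p_j\phi_{i,n}
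-(\phi_{j,n}-\phi_{i,n})\,\p_j\phi_{i,m}\Bigr)
\p_{t_0}\lambda_i\,\p_{t_0}\lambda_j ,
\]
and each bracket vanishes by (\ref{Rsys}).

(ii) Let $K_{ijk}$ be the left side of (\ref{darb}) minus the right side.
Computing $\p_k\p_jR_i-\p_j\p_kR_i$ by means of (\ref{Rsys}) gives
\[
K_{ijk}(R_j-R_i)-K_{ikj}(R_k-R_i).
\]
By (\ref{main}), the same computation applies with $L_j$, $Q_i$ in place of
$\p_j$, $R_i$. As the $L_j$ commute,
\[
K_{ijk}(Q_j-Q_i)-K_{ikj}(Q_k-Q_i)=0
\]
for all $x$. Of the three functions only $Q_j$ has a pole at $x=-\xi_j$, so
$K_{ijk}=0$. The right side of (\ref{darb}) is symmetric in $j,k$, which gives
the last claim.

(iii) For fixed $\bt$, the functions $W_i=R_i-\sum_{n\ge0}\phi_{i,n}t_n$ solve
(\ref{Rsys}) by linearity. Hence $\p_jW_i=0$ for $j\ne i$ at every solution of
(\ref{hod}). Differentiating $W_i(\lambda(\bt),\bt)=0$ in $t_n$, we find
$\p_iW_i\cdot\p_{t_n}\lambda_i=\phi_{i,n}$. For $n=0$ this says
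$\p_iW_i\cdot\p_{t_0}\lambda_i=1$, and (\ref{hyd}) follows.
\end{proof}

The implicit function theorem provides $\lambda(\bt)$ near any solution of
(\ref{hod}) at which all $\p_iW_i\ne0$. The proof of (iii) also covers infinitely
many non-zero times, whenever the series in (\ref{hod}) can be differentiated
term by term.

\section{The metric}

By (\ref{main}), $\Gamma_{ij}=\frac12\p_j\log g_i$ wherever $g_i\neq0$. So the
diagonal metric associated with (\ref{hyd}) is $\sum_ig_i\,d\lambda_i^2$, with
$g_i=S'(\xi_i)^2\,\p_i\tau/(4\pi\ii)$.

\begin{proposition}\label{Peg}
This metric is of Egorov type: $\p_jg_i=\p_ig_j$. More precisely,
$g_i=\p_i\log R$, and $\log R=\p_{t_0}^2F$ on the solutions of
Proposition~\ref{Pred}.
\end{proposition}

\begin{proof}
Take $m=n=0$ in (\ref{df}) and recall that $f_{00}=\log R$.
\end{proof}

\section{Conserved quantities}

Letting $z_2\to\infty$ in (\ref{exp}) gives
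$S(u(z))=-\log z+\sum_{n\ge0}f_{0n}e_n(z)$.

\begin{proposition}\label{Pcons}
The function $P=S(u(z))$ satisfies
\begin{equation}\label{cons}
\p_i\p_jP=\Gamma_{ij}\,\p_iP+\Gamma_{ji}\,\p_jP,\qquad i\ne j.
\end{equation}
Its coefficients $f_{0n}=\p_{t_0}\p_{t_n}F$ are conserved densities of
(\ref{hyd}), and $\p_jf_{0n}=g_j\phi_{j,n}$.
\end{proposition}

\begin{proof}
By (\ref{Gsym}) and (\ref{K0}), the right side of (\ref{LL}) is
$\Gamma_{ij}L_iS+\Gamma_{ji}L_jS$. At $x=u(z)$ this is (\ref{cons}).
The conservation laws $\p_{t_m}f_{0n}=\p_{t_0}f_{mn}$ follow from (\ref{sym}),
and the last formula is (\ref{df}) with $m=0$.
\end{proof}

As in Tsarev's theory, every solution $P$ of (\ref{cons}) is a conserved density.
Indeed, by Proposition~\ref{Phod}(i),
$\p_j(\phi_{i,n}\p_iP)=\Gamma_{ij}\phi_{j,n}\p_iP+\Gamma_{ji}\phi_{i,n}\p_jP$
is symmetric in $i,j$. So $\phi_{i,n}\p_iP=\p_iA_n$ for some function $A_n$, and
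$\p_{t_n}P=\p_{t_0}A_n$.

\section{Conclusion}

We have proved the reduction theorem of \cite{ATZ} from the formula (\ref{K}).
Evaluated at $x=u(z_1)$, $y=u(z_2)$, it gives the solution of the hierarchy, the
Egorov potential and the conservation laws. Its derivative at $y=-\xi_i$ gives
Lemma~\ref{Lmain}, from which all the compatibility statements follow.
The only calculation with elliptic functions is the proof of Lemma~\ref{Lid}.

\section*{Appendix: theta functions}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

We use the following classical facts \cite[Chapter 21]{WW} about
\[
\theta_1(x)=-\sum_{k\in\mathbb Z}
e^{\pi\ii\tau(k+\frac12)^2+2\pi\ii(x+\frac12)(k+\frac12)},\qquad
\theta_4(x)=\sum_{k\in\mathbb Z}e^{\pi\ii\tau k^2+2\pi\ii(x+\frac12)k}.
\]
The function $\theta_1$ is odd and $\theta_4$ is even. Their zeros are simple
and form the sets $\mathbb Z+\tau\mathbb Z$ and
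$\frac\tau2+\mathbb Z+\tau\mathbb Z$ respectively. Further,
$\theta_1(x+1)=-\theta_1(x)$, $\theta_4(x+1)=\theta_4(x)$, and
\[
\theta_1(x+\tfrac\tau2)=\ii e^{-\pi\ii(x+\tau/4)}\theta_4(x),\qquad
\theta_4(x+\tfrac\tau2)=\ii e^{-\pi\ii(x+\tau/4)}\theta_1(x).
\]

It follows that $S'$, $\dot S$ and $\zeta$ are single-valued, have period $1$
and are holomorphic outside $\Lambda$. Near $x=0$ the function $e^{S(x)}/x$ is
holomorphic in $(x,\tau)$ and non-zero. Hence $\dot S$ is regular at $0$, while
$S'$ and $\zeta$ are both of the form $1/x+O(x)$. Take the logarithmic
derivatives of $e^{S(x+\tau/2)}=e^{-S(x)}$ in $x$ and in $\tau$, and that of
$(\theta_1\theta_4)(x+\frac\tau2)=-e^{-2\pi\ii(x+\tau/4)}(\theta_1\theta_4)(x)$
in $x$. This gives
\begin{equation}\label{shift}
\begin{gathered}
S'(x+\tfrac\tau2)=-S'(x),\qquad
\dot S(x+\tfrac\tau2)=-\dot S(x)+\tfrac12S'(x),\\
\zeta(x+\tfrac\tau2)=\zeta(x)-2\pi\ii .
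\end{gathered}
\end{equation}

Two more classical formulae serve only to match our notation with that of
\cite{ATZ}. The formula
$2\theta_1(x,\tau)\theta_4(x,\tau)=\theta_2(0,\frac\tau2)\theta_1(x,\frac\tau2)$
gives $\zeta(x)=\p_x\log\theta_1(x,\frac\tau2)$, and
$\theta_1'(0)=\pi\theta_2(0)\theta_3(0)\theta_4(0)$ gives
$R=\pi c_1\theta_2(0)\theta_3(0)$.

\end{document}
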